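\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GBc}{\mathrm{GBc}}
\newcommand{\DPI}{\mathrm{DPI}}
\newcommand{\CPI}{\mathrm{CPI}}
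\newcommand{\LM}{\mathrm{LM}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{Prime ideals and global choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the prime ideal theorem for classes with global choice, granting the axiom of choice for sets, and prove three theorems. The first says that global choice is equivalent to the class prime ideal theorem together with a well-ordering of the countable sequences of ordinals. The second says that the class prime ideal theorem without global choice is equiconsistent with a proper class of measurable cardinals. The third needs no large cardinals: it gives a model of ZFC in which prime ideals, and hence a linear ordering of the universe, are definable without parameters, while the Leibniz--Mycielski axiom fails.
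\end{abstract}

\maketitle

\section{Introduction}

Our subject is the gap between compactness and choice when both are demanded of the whole universe at once. Our approach has a parallel in the work of Hodges and Shelah \cite{HS} and of Asgharzadeh, Golshani and Shelah \cite{AGS} on definable constructions.

Let $\GBc$ be G\"odel--Bernays class theory with the axiom of choice for sets only. The \emph{class prime ideal theorem}, $\CPI$, says that every Boolean algebra, possibly a proper class, has a prime ideal. Its first order counterpart is the \emph{definable prime ideal theorem}, $\DPI$: a formula without parameters selects a prime ideal in every Boolean algebra which is a set. Global choice implies $\CPI$, and $V=\HOD$ implies $\DPI$.

For sets the situation is well understood. Halpern and L\'evy \cite{HL} proved that the prime ideal theorem does not imply choice over ZF. Pincus \cite{Pi} added dependent choice to this result, and Zapletal \cite{Z} has recently obtained both principles in a model with no Vitali set. Much less is known for classes. Easton showed that $\ZFC$ does not provide a definable choice function on pairs (see \cite[\S 2]{EH}), so it does not prove $\DPI$. In 2012 Hamkins asked whether the universe of a model of $\ZFC$ can have a linear ordering but no well-ordering; see \cite{Ho}, and \cite{HoS} for related work on sets. Since $\CPI$ yields a linear ordering of the universe, a negative answer to the following class form of the Halpern--L\'evy problem would give such a model.

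\begin{question}\label{Q}
Does $\CPI$ imply global choice over $\GBc$?
\end{question}

The uniformity theorem of \cite[\S 5]{AGS} removes the parameters from a construction by performing it for all auxiliary choices simultaneously and then taking an average, an idea which goes back to \cite[Theorem 3]{HS}. There, a splitting of automorphism groups makes the different outcomes cohere. In \S 2 an ultrafilter on the set of auxiliary choices plays a similar role. Question \ref{Q} then becomes a question about definable ultrafilters on sets which have no definable element.

In \S 3 we show that such ultrafilters are hard to obtain. We put a definable tree on the set of auxiliary choices. An ultrafilter points to a vertex or an end of the tree, and the path to it is described by countably many ordinals. This leads to our first result.

\begin{theorem}\label{A}
\leavevmode
\begin{enumerate}
\item $(\ZFC)$ $V=\HOD$ if and only if $\DPI$ holds and every $\omega$-sequence of ordinals is ordinal definable.
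\item $(\GBc)$ Global choice holds if and only if $\CPI$ holds and the class ${}^\omega\Ord$ can be well-ordered.
\end{enumerate}
\end{theorem}

In \S 4 we settle Question \ref{Q}. In contrast with the theorem of Halpern and L\'evy, the answer depends on large cardinals.

\begin{theorem}\label{B}
Over $\GBc$, if there is no inner model with a proper class of measurable cardinals, then $\CPI$ is equivalent to global choice. Moreover, the following theories are equiconsistent:
\begin{enumerate}
\item[(a)] $\ZFC$ $+$ there is a proper class of measurable cardinals;
\item[(b)] $\ZFC+\DPI$ $+$ no well-ordering of the universe is definable, even with parameters;
\item[(c)] $\GBc+\CPI$ $+$ global choice fails.
\end{enumerate}
\end{theorem}

We then turn to definitions without parameters. The \emph{Leibniz--Mycielski axiom} $\LM$ says that any two distinct sets are distinguished by a formula in some $(V_\alpha,\in)$. Enayat \cite{En} proved that $\LM$ is equivalent to the existence of a parameter-free definable injection of the universe into the sets of ordinals. In particular, it gives a definable linear ordering of the universe. This leaves the converse.

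\begin{problem}\label{P}
(See \cite{En}, and Question 3.8 of \cite{FGH} with the surrounding discussion.) Does a parameter-free definable linear ordering of the universe imply $\LM$?
\end{problem}

In \S 5 we give a negative answer, even in the presence of choice and $\DPI$. Here the ultrafilter used for averaging comes from an equivariant splitting of Boolean algebras.

\begin{theorem}\label{C}
If $\ZFC$ is consistent, then so is $\ZFC+\DPI+\neg\LM$.
\end{theorem}

The model of Theorem \ref{C} has a well-ordering definable from a parameter. By Theorem \ref{B}, this cannot be avoided without large cardinals. We do not decide the variant of Problem \ref{P} in which $\LM$ is allowed a parameter.

Our reference for forcing, ordinal definability and measurable cardinals is \cite{J}.

\section{The selection problem}

This section reduces $\DPI$ to the existence of certain definable ultrafilters. All Boolean algebras satisfy $0\neq1$, and we use ultrafilters in place of prime ideals. An ultrafilter may be principal.

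\begin{notation}
By $\OD(t)$ we mean the class of sets definable from ordinals and the single parameter $t$, and $\OD(t,x)$ abbreviates $\OD(\langle t,x\rangle)$. The class $\OD(t)$ has a canonical set-like well-ordering, uniformly definable from $t$. The word ``least'' refers to this ordering. If $u\in\OD(t)$, then $\OD(u)\subseteq\OD(t)$.
\end{notation}

Thus $\DPI$ is the sentence saying that every Boolean algebra $B$ has an ultrafilter in $\OD(B)$. Likewise, the universe has a well-ordering definable with parameters exactly when $V=\OD(p)$ for some $p$.

\begin{definition}
Let $U$ be an ultrafilter on $X$, and let $R_x\subseteq S$ for $x\in X$. The \emph{$U$-average} of this family is
\[
\big\{a\in S:\{x\in X:a\in R_x\}\in U\big\}.
\]
\end{definition}

We give $\cP(S)$ the product topology of $2^S$.

\begin{lemma}[Averaging]\label{avg}
Let $S,\cC,X,U\in\OD(t)$, where $\cC\subseteq\cP(S)$ is closed and $U$ is an ultrafilter on $X$. If $\cC$ meets $\OD(t,x)$ for every $x\in X$, then $\cC$ meets $\OD(t)$.
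\end{lemma}

\begin{proof}
Let $R_x$ be the least member of $\cC\cap\OD(t,x)$. The family $\langle R_x:x\in X\rangle$ is in $\OD(t)$, and hence so is its $U$-average $R$. On any finite subset of $S$, the set $R$ agrees with $R_x$ for $U$-almost all $x$. As $\cC$ is closed, $R\in\cC$.
\end{proof}

\begin{proposition}\label{crit}
The following are equivalent in $\ZFC$:
\begin{enumerate}
\item[(a)] $\DPI$;
\item[(b)] for every $\alpha$ there is an $\OD$ ultrafilter on a set $X$ such that $V_\alpha\subseteq\OD(x)$ for all $x\in X$;
\item[(c)] for every $S$, every nonempty closed $\cC\subseteq\cP(S)$ meets $\OD(S,\cC)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a)$\Rightarrow$(b), let $X$ be the set of well-orderings of $V_\alpha$ and apply $\DPI$ to $\cP(X)$. For (b)$\Rightarrow$(c), take $\alpha$ with $\cC\subseteq V_\alpha$ and apply Lemma \ref{avg}. For (c)$\Rightarrow$(a), note that the ultrafilters of $B$ form a nonempty closed subset of $\cP(B)$.
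\end{proof}

\begin{corollary}\label{lin}
Under $\DPI$, a linear ordering of the universe is definable without parameters.
\end{corollary}

\begin{proof}
The linear orderings of $V_{\alpha+1}$ form a nonempty closed set, so there is a least $\OD$ one. Compare sets first by rank, and use this ordering for sets of rank $\alpha$.
\end{proof}

The last item of this section connects the two forms of the prime ideal theorem.

\begin{observation}\label{class}
$(\GBc)$ $\CPI$ holds if and only if some class function assigns an ultrafilter to every Boolean algebra which is a set.
\end{observation}

\begin{proof}
Take a propositional variable $v_{B,b}$ for each set algebra $B$ and each $b\in B$. Consider the theory saying that $\{b:v_{B,b}\}$ is an ultrafilter of $B$, for every $B$. It is finitely satisfiable. Its Lindenbaum algebra, formed by Scott's trick, is a class Boolean algebra, and an ultrafilter of it gives the required function.

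Conversely, let $B$ be a class algebra, and let $B_\alpha$ be the subalgebra generated by $B\cap V_\alpha$. Define increasing ultrafilters $u_\alpha$ of $B_\alpha$ by recursion. Start with $\{1\}$ and take unions at limits. To get $u_{\alpha+1}$, apply the given function to the quotient of $B_{\alpha+1}$ by the filter generated by $u_\alpha$. Then $\bigcup_\alpha u_\alpha$ is an ultrafilter of $B$.
\end{proof}

\section{From prime ideals to well-orderings}

Here we prove Theorem \ref{A}. Up to and including Proposition \ref{charts}, we work in $\ZFC$ under the following assumption.

\begin{hypothesis}\label{hyp}
$\DPI$ holds, and ${}^\omega\Ord\subseteq\OD$.
\end{hypothesis}

\begin{definition}
Let $Y$ be a nonempty set and $\delta$ an ordinal.
\begin{enumerate}
\item A \emph{$\delta$-chart} on $Y$ is a function $d:Y\times Y\to\delta$ such that $d(x,\cdot)$ is injective for every $x\in Y$.
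\item For $\alpha\leq\delta$, the graph $R^d_\alpha$ on $Y$ joins distinct $x,y$ when $d(x,y)<\alpha$ and $d(y,x)<\alpha$.
\end{enumerate}
\end{definition}

Note that $Y\in\OD(d)$. Also, if one element of $Y$ lies in $\OD(d)$, then all of them do. We shall show that this is always the case.

\begin{lemma}\label{count}
If $d$ is an $\omega$-chart on $Y$, then $Y\subseteq\OD(d)$.
\end{lemma}

\begin{proof}
Every vertex of $R^d_n$ has at most $n$ neighbours, so this graph has a proper colouring $c_n:Y\to n+1$. The sequences $\langle c_n:n<\omega\rangle$ of such colourings form a nonempty closed family of subsets of $\{(n,x,i):n<\omega,\ x\in Y,\ i\leq n\}$. By Proposition \ref{crit}, one such sequence is in $\OD(d)$. Any two distinct points are joined in some $R^d_n$. Hence $x\mapsto\langle c_n(x):n<\omega\rangle$ is an injection in $\OD(d)$, and its values are in $\OD$ by Hypothesis \ref{hyp}.
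\end{proof}

A \emph{tree} will mean a connected graph without cycles. The use of an invariant mean to select ends of a tree is familiar from ergodic theory; compare Adams and Lyons \cite{AL}.

\begin{lemma}\label{tree}
Let $d$ be a chart on $Y$. If there is a tree $T\in\OD(d)$ with vertex set $Y$, then $Y\subseteq\OD(d)$.
\end{lemma}

\begin{proof}
Let $U\in\OD(d)$ be an ultrafilter on $Y$. Deleting an edge of $T$ leaves two components, exactly one of which is in $U$. Direct the edge towards that component. At most one edge leaves a vertex $x$, since the components of $T-x$ are disjoint. Let $\sigma(x)$ be the other end of this edge, and put $\sigma(x)=x$ if there is none. Then $\sigma\in\OD(d)$. The relation
\[
(\exists m,n<\omega)\ \sigma^m(x)=\sigma^n(y)
\]
is an equivalence relation which holds for adjacent vertices. So it holds for all $x,y\in Y$.

For $x\in Y$, put
\[
e_x=\big\langle d(\sigma^{k+1}(x),\sigma^k(x)):k<\omega\big\rangle .
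\]
Fix one such sequence $e$, and let $Z=\{x\in Y:e_x=e\}$. Since $e\in\OD$, the nonempty set $Z$ is in $\OD(d)$.

Suppose $y,y'\in Z$ and $\sigma^{k+1}(y)=\sigma^{k+1}(y')=w$. Then
\[
d(w,\sigma^k(y))=e(k)=d(w,\sigma^k(y')),
\]
so $\sigma^k(y)=\sigma^k(y')$. It follows that every $\sigma^n$ is injective on $Z$. Therefore
\[
d'(x,y)=\min\{2^m3^n:\sigma^m(x)=\sigma^n(y)\}
\]
is an $\omega$-chart on $Z$, and $d'\in\OD(d)$. Lemma \ref{count} gives $Z\subseteq\OD(d)$, whence $Y\subseteq\OD(d)$.
\end{proof}

\begin{proposition}\label{charts}
If $d$ is a $\delta$-chart on $Y$, then $Y\subseteq\OD(d)$.
\end{proposition}

\begin{proof}
We use induction on $\delta$, for all $Y$ and $d$ at once. Lemma \ref{count} covers $\delta\leq\omega$. If there is an $\OD$ injection of $\delta$ into a smaller ordinal, compose $d$ with it and apply the induction hypothesis. So assume that $\delta$ is an uncountable cardinal of $\HOD$.

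Write $R_\alpha=R^d_\alpha$. These graphs increase continuously with $\alpha$, the graph $R_0$ has no edges, and $R_\delta$ is complete.

\begin{claim}
If $\alpha<\delta$ and $C$ is a component of $R_\alpha$, then $C\subseteq\OD(d,C)$.
\end{claim}

\begin{proof}
Fix an $\OD$ injection $j$ of ${}^{<\omega}\alpha$ into some $\delta'<\delta$. Give a walk $x_0,\dots,x_k$ in $R_\alpha$ the code $j(\langle d(x_i,x_{i+1}):i<k\rangle)$. A walk is determined by its first vertex and its code. For $x,y\in C$, let $d_C(x,y)$ be the smallest code of a walk from $x$ to $y$. This is a $\delta'$-chart on $C$ which belongs to $\OD(d,C)$, and the induction hypothesis applies to it.
\end{proof}

For each such component $C$, let $r(C)$ be its least element in the ordering of $\OD(d,C)$. The function $r$ belongs to $\OD(d)$.

We define increasing graphs $T_\alpha$ on $Y$, for $\alpha\leq\delta$, such that $T_\alpha$ has no cycles and has the same components as $R_\alpha$. The graph $T_0$ has no edges. At limits we take unions, which preserves both properties. To obtain $T_{\alpha+1}$, add to $T_\alpha$ the edge $\{r(C),r(C')\}$ whenever $C$ is a component of $R_\alpha$, $C'$ is the component of $R_{\alpha+1}$ containing $C$, and $r(C')\notin C$. Inside $C'$, this attaches every other old component by exactly one edge to the old component containing $r(C')$. So both properties are again preserved.

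Now $T_\delta$ is a tree on $Y$ which lies in $\OD(d)$, and Lemma \ref{tree} completes the induction.
\end{proof}

It remains to find a chart on a set whose elements well-order a given $V_\alpha$.

\begin{proof}[Proof of Theorem \ref{A}]
In both parts the implication from left to right is clear, using Observation \ref{class} for (2).

(1) Assume Hypothesis \ref{hyp} and fix $\alpha$. Let $Y$ be the set of sequences $x=\langle x_n:n<\omega\rangle$ such that $x_n$ is a well-ordering of $V_{\alpha+\omega\cdot n}$. It is nonempty by the axiom of choice. For $x,y\in Y$, let $\xi_n(x,y)$ be the position of the set $y_n$ in the well-ordering $x_{n+1}$. The sequence $\langle\xi_n(x,y):n<\omega\rangle$ belongs to $\OD$. Let $d(x,y)$ be its position in the canonical well-ordering of $\OD$.

Then $d$ is an $\OD$ chart on $Y$, so $Y\subseteq\OD$ by Proposition \ref{charts}. In particular $V_\alpha$ has an $\OD$ well-ordering, and $V_\alpha\subseteq\OD$.

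(2) Let the class $A$ code a function as in Observation \ref{class} and a well-ordering of ${}^\omega\Ord$. The structure $(V,\in,A)$ satisfies $\ZFC$ in the expanded language. It also satisfies Hypothesis \ref{hyp}, when ordinal definability is taken in that language. The proofs of Proposition \ref{crit} and of part (1) apply unchanged. So every set is ordinal definable in $(V,\in,A)$, and this gives a well-ordering of $V$.
\end{proof}

\section{An equiconsistency result}

By Theorem \ref{A}, a model of $\CPI$ without global choice must contain many countable sequences of ordinals which are not definable. We first show that this requires large cardinals, and then produce such sequences by forcing.

We use the following part of Mitchell's covering lemma for sequences of measures \cite[\S 4]{Mi2}.

\begin{fact}\label{cover}
Suppose that no inner model has a cardinal $\kappa$ of Mitchell order $\kappa^{++}$. Then the core model $K$ is an inner model of $\ZFC$ contained in $\HOD$. For every countable set $a$ of ordinals there are a function $h\in K$ and a set $C$ of indiscernibles, each smaller than some measurable cardinal of $K$, such that $a$ is contained in the image of $[(2^{\aleph_0})^+\cup C]^{<\omega}$ under $h$.
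\end{fact}

\begin{proposition}\label{lower}
$(\GBc)$ If no inner model has a proper class of measurable cardinals, then $\CPI$ implies global choice.
\end{proposition}

\begin{proof}
No inner model has a measurable limit of measurable cardinals, since iterating a measure on it through the ordinals would leave an inner model with a proper class of them. So Fact \ref{cover} applies. Choose a cardinal $\theta>2^{\aleph_0}$ above all measurable cardinals of $K$, and let $p$ be a well-ordering of ${}^\omega(\theta^+)$.

The range of any $e\in{}^\omega\Ord$ is contained in a set of ordinals $b\in K$ with $|b|\leq\theta$. Thus $e$ is the composition of the increasing enumeration of $b$ with a member of ${}^\omega(\theta^+)$, and so $e\in\OD(p)$. Hence ${}^\omega\Ord$ can be well-ordered, and Theorem \ref{A}(2) applies.
\end{proof}

For the other direction we need a suitable ground model.

\begin{hypothesis}\label{ground}
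$M$ is a countable model of $\ZFC$ in which:
\begin{enumerate}
\item[(a)] the class $D$ of measurable cardinals is proper, and no inaccessible cardinal is a limit point of $D$;
\item[(b)] each $\kappa\in D$ carries a unique normal measure $U_\kappa$;
\item[(c)] $V=L[\cU]$, where $\cU=\{(\kappa,A):\kappa\in D,\ A\in U_\kappa\}$.
\end{enumerate}
\end{hypothesis}

\begin{discussion}\label{exists}
Such an $M$ exists if the theory in Theorem \ref{B}(a) is consistent. Take a model of that theory containing no transitive set model of it, by passing to one of least height if necessary. None of its inner models has an inaccessible limit of measurable cardinals. Now pass to Mitchell's model $L[\cU]$, which has the same measurable cardinals, and whose only normal measures are those on its sequence (\cite{Mi1}; see also \cite[Chapter 19]{J}).
\end{discussion}

We work in $M$. The forcing below is the discrete, one-point version of Magidor's iteration of Prikry forcing, studied by Fuchs \cite{F}. Its Prikry property and the maximality of its generic sequence are known from that work. We prove the forms we need.

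\begin{definition}
For a set $I\subseteq D$, let $\PP(I)$ consist of the functions $p$ on $I$ such that each $p(\kappa)$ is either a member of $U_\kappa$ or a one-element subset of $\kappa$, and the second case occurs only finitely often. The \emph{stem} $t_p$ is the finite partial function with $p(\kappa)=\{t_p(\kappa)\}$ at those coordinates. The order is coordinatewise inclusion. We write $q\leq^*p$ if $q\leq p$ and $t_q=t_p$.

Put $\PP_\lambda=\PP(D\cap\lambda)$ and $\PP=\bigcup_\lambda\PP_\lambda$. Here a condition is identified with its extensions by the trivial values $p(\kappa)=\kappa$.
\end{definition}

By Hypothesis \ref{ground}(a), $\PP_\kappa\in V_\kappa$ for every inaccessible $\kappa$.

\begin{lemma}\label{prikry}
Let $p\in\PP(I)$. Every sentence of the forcing language of $\PP(I)$ is decided by some $q\leq^*p$. The same holds for every name for a subset of a ground model set of size less than $\min I$.
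\end{lemma}

\begin{proof}
The second assertion follows from the first by intersecting fewer than $\min I$ direct extensions. For the first, fix a sentence $\varphi$. Call a stem $t$ \emph{undecided} if no condition with stem $t$ decides $\varphi$.

Suppose $t$ is undecided and $\kappa\in I\setminus\dom t$. We show that
\[
A_{t,\kappa}=\{\alpha<\kappa:t\cup\{(\kappa,\alpha)\}\text{ is undecided}\}\in U_\kappa .
\]
Otherwise, for almost every $\alpha$ choose $q_\alpha$ with stem $t\cup\{(\kappa,\alpha)\}$ deciding $\varphi$. On some $A\in U_\kappa$, both the decision and $q_\alpha{\restriction}\kappa$ are constant. Let $q$ have this constant value below $\kappa$, let $q(\kappa)=A$, and let $q(\kappa')=\bigcap_{\alpha\in A}q_\alpha(\kappa')$ for $\kappa'>\kappa$. Every extension of $q$ is compatible with some $q_\alpha$, $\alpha\in A$. So $q$ decides $\varphi$ and has stem $t$, a contradiction.

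Suppose now that $t_p$ is undecided. For $\kappa\notin\dom t_p$, intersect $p(\kappa)$ with the sets $A_{t,\kappa}$ for all undecided $t\supseteq t_p$ with $\dom t\setminus\dom t_p\subseteq\kappa$. There are fewer than $\kappa$ such $t$, so we obtain a condition $q\leq^*p$. Adding points to the stem in increasing order, we see that every extension of $q$ has an undecided stem, which is absurd. Hence some condition with stem $t_p$ decides $\varphi$, and we intersect it with $p$.
\end{proof}

Let $G$ be $\PP$-generic over $M$, and put $G_\lambda=G\cap\PP_\lambda$ and
\[
N=\bigcup_\lambda M[G_\lambda].
\]
Let $s$ be the union of the stems of the conditions in $G$. A condition $p\in\PP_\lambda$ with $s(\kappa)\in p(\kappa)$ for all $\kappa$ is compatible with every member of $G_\lambda$. So $G_\lambda$ is exactly the set of these conditions.

Each $\PP_\lambda$ is a complete subforcing of $\PP$, so atomic statements can be evaluated in a large enough $\PP_\lambda$. Consequently the forcing relation of $\PP$ for each $\in$-formula is definable in $M$, and the truth lemma holds. We never use $G$ as a predicate over $N$.

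\begin{lemma}\label{zfc}
\leavevmode
\begin{enumerate}
\item $V_\eta^N=V_\eta^{M[G_\eta]}$ for every $\eta$.
\item $N\models\ZFC$.
\item In $N$, $V\neq\OD(b)$ for every $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\lambda\geq\eta$ and $\kappa=\min(D\setminus\eta)$. We have $\PP_\lambda\cong\PP_\eta\times\PP(D\cap[\eta,\lambda))$. By Lemma \ref{prikry}, the second factor adds no element to $V_\kappa$. The first factor belongs to $V_\kappa$. If we force with it afterwards, every set of rank less than $\kappa$ has a name in $V_\kappa^M$, and so lies in $M[G_\eta]$.

(2) We first prove that for $\PP_\lambda$-names $\dot a$,
\[
p\Vdash_\PP\varphi(\dot a)\quad\Longrightarrow\quad p{\restriction}\lambda\Vdash_\PP\varphi(\dot a).\tag{$*$}
\]
Otherwise some $q\leq p{\restriction}\lambda$ forces $\neg\varphi(\dot a)$. Extend $p$ and $q$ to conditions which agree except at finitely many $\kappa\geq\lambda$, where their values are singletons $\{\alpha_\kappa\}$ and $\{\beta_\kappa\}$. Transposing $\alpha_\kappa$ and $\beta_\kappa$ at these coordinates gives an automorphism of $\PP$. It fixes $\dot a$ and exchanges the two conditions, a contradiction.

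By $(*)$, for each formula $\varphi$ the class $\{a\in M[G_\lambda]:N\models\varphi(a)\}$ is definable in $(M[G_\lambda],\in,M)$ from $G_\lambda$. This structure satisfies $\ZFC$ in its language, so Separation holds in $N$. For Collection, suppose that $N\models\forall x\in a\,\exists y\,\varphi(x,y)$, with all parameters in $M[G_\lambda]$. The map sending $x$ to the least rank of a witness in $N$ is definable in the same structure. Hence it is bounded, and (1) gives a set of witnesses. Power Set follows from (1). The remaining axioms, including Choice, pass to $N$ from the models $M[G_\lambda]$.

(3) If $b\in M[G_\lambda]$, the preceding paragraph shows that every set of ordinals in $\OD(b)^N$ belongs to $M[G_\lambda]$. Choose $\theta$ with $D\cap[\lambda,\theta)$ infinite. The forcing $\PP(D\cap[\lambda,\theta))$ is atomless, so it adds a set of ordinals to $M[G_\lambda]$.
\end{proof}

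\begin{lemma}\label{Mdef}
The class $M$ is definable in $N$ without parameters, and $M\subseteq\OD^N$.
\end{lemma}

\begin{proof}
Let $\kappa$ be inaccessible in $M$. A single coordinate of $s$ is just an ordinal, so Lemma \ref{zfc}(1) gives $V_{\kappa+2}^N=V_{\kappa+2}^{M[G_\kappa]}$. Since $|\PP_\kappa|<\kappa$, the L\'evy--Solovay theorem shows that the normal measures on $\kappa$ in $N$ are exactly those generated by normal measures of $M$. Every measurable cardinal of $N$ is inaccessible in $M$. Hence the class
\[
\cU^*=\{(\kappa,A):N\models\text{``$A$ belongs to a normal measure on $\kappa$''}\}
\]
satisfies $\cU^*\cap M=\cU$. Therefore $L[\cU^*]=L[\cU]=M$.
\end{proof}

Let $X_\lambda$ be the set of all $x\in\prod_{\kappa\in D\cap\lambda}\kappa$ which differ from $s{\restriction}\lambda$ at only finitely many coordinates. These are the auxiliary choices over which we shall average. By Lemmas \ref{zfc}(1) and \ref{Mdef}, in $N$ we have
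\[
V_\lambda\subseteq M[G_\lambda]\subseteq\OD(x)\qquad\text{for every }x\in X_\lambda.\tag{$**$}
\]

\begin{lemma}\label{Xdef}
The map $\lambda\mapsto X_\lambda$ is definable in $N$ without parameters.
\end{lemma}

\begin{proof}
Consider the following property of $x\in N\cap\prod_{\kappa\in D\cap\lambda}\kappa$: for every $\langle A_\kappa\rangle\in M\cap\prod_{\kappa\in D\cap\lambda}U_\kappa$, we have $x(\kappa)\in A_\kappa$ for all but finitely many $\kappa$. By density, every member of $X_\lambda$ has this property. In view of Lemma \ref{Mdef}, it suffices to prove the converse.

Let $\theta\geq\lambda$, let $\dot x$ be a $\PP_\theta$-name for a member of the product, and let $p\in\PP_\theta$. Fix $\kappa\in D\cap\lambda$. After forcing with $\PP(D\cap(\kappa,\theta))$, we can form the set of pairs $(r,\beta)\in\PP_{\kappa+1}\times\kappa$ such that $r$ forces $\dot x(\kappa)=\beta$. By Lemma \ref{prikry}, some $q^\kappa\leq^*p{\restriction}(\kappa,\theta)$ decides this set to be $R_\kappa\in M$. A coordinate $\kappa'$ occurs in fewer than $\kappa'$ of the conditions $q^\kappa$. So there is a single $q\leq^*p$ below all of them.

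For $r\in\PP_\kappa$ and $\alpha<\kappa$, let $f_{\kappa,r}(\alpha)$ be the $\beta$ with $(r^\frown\{\alpha\},\beta)\in R_\kappa$, or $\alpha$ if there is none. Then $q$ forces that $\dot x(\kappa)=f_{\kappa,r}(s(\kappa))$ for some $r\in\PP_\kappa$.

For every $f:\kappa\to\kappa$ there is $A\in U_\kappa$ such that $\alpha,f(\alpha)\in A$ implies $f(\alpha)=\alpha$. This is clear if $f$ is the identity almost everywhere. If $f(\alpha)<\alpha$ almost everywhere, make $f$ constant and remove its value. If $f(\alpha)>\alpha$ on a set in $U_\kappa$, intersect that set with the closure points of $f$.

As $|\PP_\kappa|<\kappa$, one set $A_\kappa\in U_\kappa$ works for all the $f_{\kappa,r}$. Replace $q(\kappa)$ by $q(\kappa)\cap A_\kappa$ outside the stem. The resulting condition forces that, for all but finitely many $\kappa$, $\dot x(\kappa)\in A_\kappa$ implies $\dot x(\kappa)=s(\kappa)$. The converse now follows by density.
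\end{proof}

\begin{proposition}\label{upper}
In $N$, every $X_\lambda$ carries an $\OD$ ultrafilter. Hence $N\models\DPI$.
\end{proposition}

\begin{proof}
The second assertion follows from the first by $(**)$ and Proposition \ref{crit}. We prove the first by induction on $\lambda$, working in $N$. The set $X_0$ is a singleton. If $D\cap[\eta,\lambda)$ is finite for some $\eta<\lambda$, extension by zeros maps $X_\eta$ into $X_\lambda$, and we take the image of an $\OD$ ultrafilter.

Otherwise $\lambda$ is a limit point of $D$, so it is singular in $M$. Fix in $M$ an increasing cofinal sequence $\langle\lambda_i:i<\mu\rangle$ with $\mu<\lambda$. The ultrafilters on $\mu$ containing all nonempty final segments form a nonempty closed set, contained in $V_{\mu+\omega}$. By the induction hypothesis at $\mu+\omega$, $(**)$ and Lemma \ref{avg}, one such ultrafilter $E$ is in $\OD$.

Let $E_i$ be the least $\OD$ ultrafilter on $X_{\lambda_i}$. For $x\in X_\lambda$, define an ultrafilter $E^x$ on $X_\lambda$ by
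\[
Z\in E^x\iff\Big\{i<\mu:\big\{y\in X_{\lambda_i}:y\cup x{\restriction}[\lambda_i,\lambda)\in Z\big\}\in E_i\Big\}\in E .
\]
Any two members of $X_\lambda$ agree on $[\lambda_i,\lambda)$ for all large $i$. So $E^x$ does not depend on $x$, and by Lemma \ref{Xdef} it is ordinal definable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Proposition \ref{lower} gives the first assertion, and shows that the consistency of (c) implies that of (a). From (a) we obtain a model of (b) by Discussion \ref{exists}, Lemma \ref{zfc} and Proposition \ref{upper}. Finally, a model of (b), together with its parametrically definable classes, satisfies (c) by Observation \ref{class}.
\end{proof}

\section{Indiscernibility}

We now solve Problem \ref{P}. The next statement implies Theorem \ref{C}, and by Corollary \ref{lin} its model has a parameter-free definable linear ordering.

\begin{theorem}\label{C2}
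Every countable model of $\ZFC+V=L$ has a generic extension satisfying $\ZFC+\DPI$ in which two distinct sets satisfy the same formulas with ordinal parameters.
\end{theorem}

The role of Ramsey's theorem below goes back to Halpern's proof of the prime ideal theorem in the ordered Mostowski model \cite{Ha}; see also Blass \cite{Bl}. We use the almost disjoint coding of Jensen and Solovay \cite{JS}, repeated cofinally often as in Harrington \cite{Har}. We also need the following form of McAloon's coding; see Reitz \cite{R}.

\begin{fact}\label{cca}
Every countable model of $\ZFC$ has a class generic extension $W\models\ZFC$, with no new subsets of $\omega_1$, in which every set of ordinals is coded into the continuum function arbitrarily high up. In every set generic extension of $W$, all members of $W$ are ordinal definable.
\end{fact}

\begin{proof}[Proof of Theorem \ref{C2}]
The proof consists of several claims. We begin in $L$. Fix a countable group $\Gamma$ of automorphisms of $(\QQ,<)$ such that every increasing bijection between finite subsets of $\QQ$ extends to a member of $\Gamma$. For finite $u\subseteq\QQ$, the pointwise stabilizer $\Gamma_u$ is infinite.

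A \emph{$\Gamma$-algebra} is a Boolean algebra with an action of $\Gamma$ by automorphisms. Call it \emph{diffuse} if for all $b\neq0$, all $\gamma\in\Gamma$ and all finite $u\subseteq\QQ$, there is $\lambda\in\Gamma_u$ with $\gamma b\wedge\lambda b\neq0$. It suffices to check this on a dense set of elements $b$. So the property passes to completions and to unions of chains. In a diffuse algebra, for any $b\neq0$, finite $u$ and $\gamma_1,\dots,\gamma_n\in\Gamma$,
\[
\bigwedge_{i=1}^n\gamma_i\lambda_ib\neq0\quad\text{for some }\lambda_1,\dots,\lambda_n\in\Gamma_u.\tag{$\dagger$}
\]
Indeed, start with $a_0=b$, choose $\lambda_i\in\Gamma_u$ with $\gamma_i^{-1}a_{i-1}\wedge\lambda_ia_{i-1}\neq0$, and put $a_i=a_{i-1}\wedge\gamma_i\lambda_ia_{i-1}$.

An extension $B\subseteq A$ of $\Gamma$-algebras is \emph{essential} if for every nonzero $a\in A$ there are a finite $F\subseteq\Gamma$ and a nonzero $b\in B$ with $b\leq\bigvee_{\gamma\in F}\gamma a$.

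\begin{claim}\label{ess}
Let $B\subseteq A$ be essential, where $B$ is complete, ccc and diffuse. Then $B$ is a regular subalgebra of $A$, and $A$ is ccc and diffuse.
\end{claim}

\begin{proof}
Suppose $a\neq0$ is disjoint from every member of a maximal antichain $E$ of $B$. Take $F$ and $b$ as in the definition. Shrink $b$ in $B$ until it lies below a member of $\gamma E$ for each $\gamma\in F$. Then $b$ is disjoint from each $\gamma a$, $\gamma\in F$, a contradiction. So $B$ is regular in $A$.

By Sikorski's extension theorem there is a homomorphism $\rho:A\to B$ which is the identity on $B$. The kernel of $a\mapsto\langle\rho(\gamma a):\gamma\in\Gamma\rangle$ is an invariant ideal containing no nonzero member of $B$, so it is zero. Thus $A$ embeds into a countable power of $B$, and is ccc.

Suppose that $a\neq0$, $\gamma_0$ and $u$ witness that $A$ is not diffuse, and let $k=|u|$. In the completion of $A$, put $c=\bigvee_{\lambda\in\Gamma_u}\lambda a$. This element is fixed by $\Gamma_u$, and $\gamma_0a\leq\gamma_0c-c$. For $v\in[\QQ]^k$ we may therefore define $c_v=\gamma c$, where $\gamma$ is any member of $\Gamma$ with $\gamma u=v$. For finite $w\subseteq\QQ$, let
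\[
d_w=\bigvee\{c_v-c_{v'}:v,v'\in[w]^k\}.
\]
Then $\gamma d_w=d_{\gamma w}$. Applying essentiality to $\gamma_0a$, we find a finite $w$ and a nonzero $b\in B$ with $b\leq d_w$.

By Ramsey's theorem there is a finite $w^*\subseteq\QQ$ such that every $2$-colouring of $[w^*]^k$ has a homogeneous set of size $|w|$. List the subsets of $w^*$ of that size as $\gamma_1w,\dots,\gamma_nw$. Each atom of the algebra generated by $\{c_v:v\in[w^*]^k\}$ determines a $2$-colouring, and so is disjoint from some $d_{\gamma_iw}$. Hence $\bigwedge_id_{\gamma_iw}=0$. But $\gamma_i\lambda b\leq d_{\gamma_iw}$ for all $\lambda\in\Gamma_w$. This contradicts $(\dagger)$ in $B$.
\end{proof}

Let $B_0$ be the completion of the free Boolean algebra on generators $e_{\gamma,n}$, for $\gamma\in\Gamma$ and $n<\omega$, with $\delta e_{\gamma,n}=e_{\delta\gamma,n}$. It is diffuse, because the infinite group $\Gamma_u$ can move any finite set of generators off any other. A generic filter $G$ gives pairwise distinct reals $t_\gamma\in{}^\omega2$, where $t_\gamma(n)=1$ if and only if $e_{\gamma,n}\in G$.

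Call a $\Gamma$-algebra \emph{good} if it is complete, ccc, diffuse, of size at most $\aleph_1$, and has $B_0$ as a regular $\Gamma$-subalgebra. For a generic filter $G$ on a good algebra $B$, and for $b\in B$, put
\[
T_b=\{t_\gamma:\gamma b\in G\}.
\]

\begin{claim}\label{code}
Let $B$ be good and $b\in B$. There are a good regular extension $B'$ of $B$ and a $B'$-name $\dot z$ for a subset of ${}^{<\omega}2$ such that:
\begin{enumerate}
\item the Boolean values of the statements $w\in\dot z$ are fixed by $\Gamma$;
\item if $G$ is $B'$-generic and $r\in{}^\omega2\cap L[G\cap B]$, then $r\in T_b$ if and only if $\{n:r{\restriction}n\in\dot z^G\}$ is finite.
\end{enumerate}
\end{claim}

\begin{proof}
Consider triples $(p,k,F)$, where $0\neq p\in B$, the sets $k\subseteq{}^{<\omega}2$ and $F\subseteq\Gamma$ are finite, and $p\leq\gamma b$ for all $\gamma\in F$. Put $(p',k',F')\leq(p,k,F)$ if $p'\leq p$, $k'\supseteq k$, $F'\supseteq F$, and $p'$ forces that no member of $k'\setminus k$ is an initial segment of any $t_\gamma$ with $\gamma\in F$. This is a dense part of the iteration of $B$ with the almost disjoint coding of $T_b$. Let $B'$ be its completion, and let $\dot z$ name the union of the middle coordinates.

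The rule $\delta(p,k,F)=(\delta p,k,\delta F)$ extends the action of $\Gamma$, and gives (1). Two triples with the same $k$ are compatible whenever their first coordinates are. So $B'$ is ccc and diffuse, and it has size at most $\aleph_1$ by CH.

For (2), argue by density over $L[G\cap B]$. If $r=t_\gamma\in T_b$, we can put $\gamma$ into $F$. If $r\notin T_b$, every sufficiently long initial segment of $r$ can be added to $k$.
\end{proof}

Let $B^\Gamma$ be the algebra of all functions from $\Gamma$ to $B$, with the action
\[
(\delta f)(\gamma)=\delta(f(\gamma\delta)).
\]
We identify $B$ with the $\Gamma$-subalgebra of constant functions. The next claim provides an algebra for which this inclusion splits.

\begin{claim}\label{split}
There are a chain $\langle B_\xi:\xi<\omega_1\rangle$ of good algebras, each regular in the later ones, and pairs $(b_\xi,\dot z_\xi)$ with $b_\xi\in B_\xi$, such that:
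\begin{enumerate}
\item $B=\bigcup_\xi B_\xi$ is good;
\item there is an equivariant homomorphism $h:B^\Gamma\to B$ which is the identity on $B$;
\item $\dot z_\xi$ is a $B_{\xi+1}$-name satisfying Claim \ref{code} for $B_\xi$ and $b_\xi$;
\item every $b\in B$ equals $b_\xi$ for uncountably many $\xi$.
\end{enumerate}
\end{claim}

\begin{proof}
We also construct an increasing chain of equivariant homomorphisms $h_\xi:B_\xi^\Gamma\to B_{\xi+1}$, with $h_\xi$ the identity on $B_\xi$. The usual bookkeeping gives (4). At a countable limit stage, $B_\xi$ is the completion of the union of the earlier algebras. It is good, since direct limit iterations preserve the ccc.

Suppose $B_\xi$ and the $h_\eta$ for $\eta<\xi$ are given. Let $I_0$ be the ideal of $B_\xi^\Gamma$ generated by the symmetric differences $f\mathbin{\triangle}h_\eta(f)$, for $\eta<\xi$ and $f\in B_\eta^\Gamma$. It is invariant. We check that $I_0\cap B_\xi=\{0\}$.

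Otherwise there are $\eta<\xi$, functions $f_1,\dots,f_n\in B_\eta^\Gamma$ and a nonzero $b\in B_\xi$ with $b\leq\bigvee_i(f_i\mathbin{\triangle}h_\eta(f_i))$. Choose an atom $g$ of the algebra generated by the $f_i$ such that $b'=b\wedge h_\eta(g)\neq0$. The element $g\wedge h_\eta(g)$ is disjoint from every $f_i\mathbin{\triangle}h_\eta(f_i)$, so $b'\wedge g=0$. By regularity, $b'$ is then disjoint from $c=\bigvee_\gamma g(\gamma)\in B_\eta$. But $b'\leq h_\eta(g)\leq h_\eta(c)=c$, a contradiction.

Extend $I_0$ to an ideal $I$ which is maximal among the invariant ideals with $I\cap B_\xi=\{0\}$. By maximality, $B_\xi^\Gamma/I$ is an essential extension of $B_\xi$. By Claim \ref{ess} and CH, its completion is a good regular extension of $B_\xi$. Apply Claim \ref{code} to this completion and $b_\xi$ to get $B_{\xi+1}$ and $\dot z_\xi$. Let $h_\xi$ be the quotient map. It extends the earlier maps because $I\supseteq I_0$.

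The union $B$ is ccc, and each of its countable subsets lies in some $B_\xi$. Hence $B$ is complete and $B^\Gamma=\bigcup_\xi B_\xi^\Gamma$. Put $h=\bigcup_\xi h_\xi$.
\end{proof}

We can now describe the model. Let $C$ be the complete subalgebra of $B$ consisting of the elements fixed by $\Gamma$, and let $H$ be $C$-generic over $L$. Extend $L[H]$ to $W$ by Fact \ref{cca}. The group $\Gamma$ acts on the quotient forcing
\[
B/H=\{b\in B:b\wedge c\neq0\text{ for all }c\in H\}.
\]
Let $G$ be $B/H$-generic over $W$, and put
\[
N=W[G],\qquad X=\{\gamma G:\gamma\in\Gamma\}.
\]
Each $x\in X$ is $B/H$-generic over $W$ and $B$-generic over $L$, with $W[x]=N$ and $L[x]=L[G]$. Since $W\subseteq\OD^N$, the model $N$ satisfies $V=\OD(x)$ for every $x\in X$.

A real of $N$ has a name coded by a subset of $\omega\times B$, and such a name lies in $L[H]$. So the real belongs to $L[G]$, and by the ccc to some $L[G\cap B_\xi]$. Also, $e_{1,n}\in\gamma^{-1}G$ if and only if $t_\gamma(n)=1$. Therefore $\Gamma$ acts freely on $X$.

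\begin{claim}
In $N$, the set $X$ is ordinal definable and carries an $\OD$ ultrafilter.
\end{claim}

\begin{proof}
Let $z_\xi=\dot z_\xi^G$. By Claim \ref{code}(1), the sequence $\langle z_\xi:\xi<\omega_1\rangle$ lies in $L[H]$, so it is in $\OD$. By Claim \ref{split}(3) and (4), for every $r\in{}^\omega2$ in $N$,
\[
r\in T_b\iff\{n:r{\restriction}n\in z_\xi\}\text{ is finite for all $\xi$ with }b_\xi=b.
\]
Thus $\langle T_b:b\in B\rangle\in\OD$. Since $\{b:t_\gamma\in T_b\}=\gamma^{-1}G$, we get
\[
X=\big\{\{b\in B:r\in T_b\}:r\in T_1\big\}\in\OD.
\]

For $x\in X$ and $f\in B^\Gamma$, where $B^\Gamma$ is computed in $L$, put
\[
S_x(f)=\{\gamma x:f(\gamma)\in x\}.
\]
As the action is free, $S_x$ is a homomorphism from $B^\Gamma$ to $\cP(X)^N$. It is onto, because every subset of $\Gamma$ in $N$ belongs to $L[x]$ and so has a $B$-name. If $S_x(f)=\emptyset$, then $\bigvee_\gamma f(\gamma)\notin x$ by genericity, and so $h(f)\notin x$. Hence
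\[
U_x=\{S_x(f):h(f)\in x\}
\]
is an ultrafilter on $X$. We have $S_{\delta x}(\delta f)=S_x(f)$. By equivariance, $h(\delta f)\in\delta x$ if and only if $h(f)\in x$. So $U_x$ is the same for all $x\in X$, and it is ordinal definable.
\end{proof}

By Proposition \ref{crit}, $N\models\DPI$. It remains to exhibit the two indiscernible sets. Let $\Lambda=\Gamma_{\{0\}}$, fix $\gamma\in\Gamma\setminus\Lambda$, and put
\[
y=\{\lambda G:\lambda\in\Lambda\},\qquad y'=\{\lambda\gamma G:\lambda\in\Lambda\}.
\]
These sets are distinct, since the action is free.

Suppose $N\models\varphi(y,\bar\alpha)$, where $\bar\alpha$ are ordinals. Choose $b\in G$ which forces over $W$ that $\varphi(\cdot,\bar\alpha)$ holds of the $\Lambda$-orbit of the generic filter. As $B$ is diffuse, the set $\{\gamma^{-1}\lambda b:\lambda\in\Lambda\}$ is predense below $b$ in $B$. Hence $\gamma^{-1}\lambda b\in G$ for some $\lambda\in\Lambda$. The filter $x=\lambda^{-1}\gamma G$ then contains $b$, satisfies $W[x]=N$, and has $\Lambda$-orbit $y'$. Therefore $N\models\varphi(y',\bar\alpha)$. Applying this also to $\neg\varphi$ completes the proof.
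\end{proof}

\end{document}
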